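\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Degenerate $(\eta,n)$-curvature equations]{The Dirichlet problem for degenerate $(\eta,n)$-curvature equations: Lipschitz right-hand sides and general boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the degenerate equation $\det(Hg-h)=\psi(X,\nu)\ge0$ in $C^{1,1}(\ol\Omega)$ for graphs of dimension $n\ge3$, given a subsolution. For constant boundary values it suffices that $\psi^{1/n}$ be Lipschitz, and no convexity of the domain is assumed. Uniqueness fails under any weaker H\"older condition. On mean convex domains we also treat arbitrary $C^{3,1}$ boundary values, provided that near the boundary either $\psi>0$ or $\psi^{1/(n-1)}\in C^{1,1}$.
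\end{abstract}

\maketitle

\section{Introduction}

Given a closed submanifold of codimension two in $\mathbb R^{n+1}$, one may look for a hypersurface which spans it and on which a function of the principal curvatures is prescribed. We study this Plateau type problem for graphs and for the determinant of the first Newton tensor.

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain. The graph $M_u$ of a function $u$ has upward unit normal $\nu$, fundamental forms $g,h$, principal curvatures $\kappa_i$ and mean curvature $H=\sum\kappa_i$. The tensor $\eta=Hg-h$ has eigenvalues $\lambda_i=H-\kappa_i$. Put
\[
\Gamma=\{\kappa:\lambda_i>0\text{ for all }i\},\qquad K_\eta=\lambda_1\cdots\lambda_n ,
\]
and call $u$ \emph{admissible} if $\kappa\in\ol\Gamma$. We consider
\begin{equation}\label{DP}
K_\eta[M_u]=\psi(X,\nu)\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega,
\end{equation}
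where $X=(x,u(x))$. For $C^{1,1}$ functions, admissibility and the equation are meant almost everywhere. We write $\Sigma$ for the graph of $\varphi$ over $\partial\Omega$.

There are two standing assumptions. First, $\psi=\psi(x,z,\nu)\ge0$ satisfies
\begin{equation}\label{Lip}
\psi^{1/n}\in C^{0,1}_{\rm loc}(\mathbb R^{n+1}\times\mathbb S^n),\qquad \psi_z\ge0 .
\end{equation}
Second, there is a subsolution $\ul u\in C^{1,1}(\ol\Omega)$, whose curvature vector stays in a compact subset of $\Gamma$, with
\begin{equation}\label{sub}
K_\eta[M_{\ul u}]\ge\psi(\ul X,\ul\nu)\ \text{ in }\Omega,\qquad \ul u=\varphi\ \text{ on }\partial\Omega .
\end{equation}

\begin{theorem}\label{T1}
Let $\partial\Omega\in C^{2,1}$ and $\varphi=0$. Under \eqref{Lip} and \eqref{sub}, problem \eqref{DP} has a unique admissible solution $u\in C^{1,1}(\ol\Omega)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\partial\Omega\in C^{3,1}$ have nonnegative mean curvature and let $\varphi\in C^{3,1}(\partial\Omega)$. Assume \eqref{Lip}, \eqref{sub} and one of the following:
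\begin{enumerate}
\item[(a)] $\psi>0$ on $\Sigma\times\mathbb S^n$;
\item[(b)] $\psi^{1/(n-1)}$ is $C^{1,1}$ in a neighbourhood of $\Sigma\times\mathbb S^n$ in $\mathbb R^{n+1}\times\mathbb S^n$.
\end{enumerate}
Then \eqref{DP} has a unique admissible solution $u\in C^{1,1}(\ol\Omega)$.
\end{theorem}

The closest earlier result is due to Jiao and Sun \cite{JS}. They solved \eqref{DP} with $\varphi=0$ when $\Omega$ is uniformly $2$-convex, $\psi^{1/(n-1)}\in C^{1,1}(\mathbb R^{n+1}\times\mathbb S^n)$, and $\psi$ lies above a nontrivial nonnegative function of $(x,z)$. Curvature estimates for closed hypersurfaces had been found by Chu and Jiao \cite{CJ}. Later, Dong \cite{Dong} treated non-degenerate $p$-convex equations on strictly convex domains, and Chen, Tu and Xiang \cite{CTX} treated degenerate quotients $\sigma_k/\sigma_l(\eta)$ with $k<n$. These Dirichlet problems all have zero boundary values and a right-hand side with two derivatives. The same is true of the work of Jiao and Wang \cite{JW} on degenerate $k$-curvature equations.

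General boundary values are understood for non-degenerate $k$-curvature and quotient equations \cite{ILT}, for the degenerate Monge--Amp\`ere equation \cite{GTW}, and for degenerate Hessian equations \cite{Kr,ITW}. For the latter, the condition $\psi^{1/(k-1)}\in C^{1,1}$ was recently reached for $k=2$ by Lyu \cite{Lyu}. We know of no earlier result for \eqref{DP} with degenerate $\psi$ and nonconstant $\varphi$.

We comment on the hypotheses. A nonnegative $C^{1,1}$ function has a locally Lipschitz square root. Hence the condition on $\psi$ in \cite{JS} implies \eqref{Lip}, and so does $\psi^{2/n}\in C^{1,1}$. When $\varphi=0$, \eqref{sub} forces $\partial\Omega$ to be strictly mean convex. These are the admissible domains of \cite{JS}, and Theorem \ref{T1} answers the question raised there about them. The examples in Section 6 show that
\begin{itemize}
\item Lipschitz continuity in \eqref{Lip} cannot be replaced by any H\"older condition, because uniqueness fails;
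\item in Theorem \ref{T2}, $\varphi\in C^{3,\alpha}$ with $\alpha<1$ is not enough, and mean convexity cannot be omitted.
\end{itemize}
We do not know whether Theorem \ref{T2} holds with neither (a) nor (b). The first example also leaves open the regularity of solutions for rougher $\psi$.

There are two main steps. The global curvature estimate differentiates the equation only once. It applies the maximum principle to the two-point function of non-collapsing theory \cite{ALM,Br}, modified by a H\"older modulus in the spirit of Ishii and Lions \cite{IL}. The double normal estimate follows the scheme of Krylov \cite{Kr} and Ivochkina, Trudinger and Wang \cite{ITW}: a weak interior estimate, then a barrier for second derivatives along infinitesimal rigid motions. For curvature equations this scheme produces a third order term that concavity does not control. We remove it by letting the tangent vectors vary, at the price of a penalty.

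Section 2 contains preliminaries. Section 3 gives the $C^1$ estimates and the barriers. Sections 4 and 5 contain the global and boundary second order estimates. Section 6 proves the theorems and gives the examples.

\section{Preliminaries}

In Sections 2--5, except in Lemma \ref{comp}, $\psi$ is positive and smooth over $\Omega$, $\ul u\in C^2(\ol\Omega)$, and $u\in C^\infty(\Omega)\cap C^2(\ol\Omega)$ is an admissible solution. Put $M=M_u$, $f=\psi^{1/n}$ and $\ell=\log\psi$. Positive constants $c,C$ depend on $n$, $\Omega$, $\varphi$, $\|\ul u\|_{C^{1,1}}$, the compact subset of $\Gamma$ in \eqref{sub}, and the Lipschitz norm of $f$ on a fixed compact set. They do not depend on $\inf\psi$.

We write $D$ for Euclidean derivatives, $\nabla$ for the connection of $M$, and $\top$ for projection to $TM$. Let $e_i$ be principal directions with $\kappa_1\ge\dots\ge\kappa_n$, so that $0<\lambda_1\le\dots\le\lambda_n$. The matrix $F^{ij}=\partial\log\det\eta/\partial h_{ij}$ is diagonal, with entries $F_i=\sum_{j\ne i}\lambda_j^{-1}$. Set
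\begin{gather*}
F(a,b)=\sum F_ia_ib_i,\qquad F[a]=F(a,a),\qquad \kappa'=\max_{j\ge2}|\kappa_j|,\\
\cF=\sum F_i,\qquad \cQ=\sum F_i\kappa_i^2,\qquad \cG=\cF+\cQ .
\end{gather*}
The quantities $\kappa_1$, $H$, $\lambda_n$, $|h|$ are comparable, $\kappa'\le(n-2)\kappa_2$, and
\begin{equation}\label{basic}
\sum F_i\kappa_i=n,\qquad \lambda_2^{-1}\le F_1\le\dots\le F_n,\qquad F_2\ge\lambda_1^{-1}\ge c\cF .
\end{equation}

\begin{lemma}\label{alg}
For every $\epsilon>0$ and every index $r$,
\begin{gather}
1/f\le\cF^{1/n}F_1^{1-1/n},\qquad 1+1/f\le\epsilon\cF+C_\epsilon F_1,\label{a1}\\
\psi^{-\frac1{n-1}}\le C\min\big\{\cF H^{-\frac1{n-1}},\ \cF+F_1H^{-\frac1{n-2}}\big\},\label{a2}\\
\kappa_1^2\psi^{-\frac1{n-1}}\le C\cG\ \text{ if }\kappa_1\ge1,\qquad (1+\kappa_1^2)/f\le C\cG,\label{a3}\\
\cQ\le C\Big(\cF+\sum_{i\ne r}F_i\kappa_i^2\Big).\label{a4}
\end{gather}
\end{lemma}

\begin{proof}
The function $\psi$ is at least each of $\lambda_1\lambda_2^{n-1}$, $\lambda_1^{n-1}\lambda_n$ and $\lambda_1\lambda_2^{n-2}\lambda_n$. With Young's inequality and $f\le C$, this gives \eqref{a1} and \eqref{a2}.

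Let $\kappa_1\ge1$. We use the dichotomy of \cite{CJ}. If $\kappa_1\le2n\kappa'$, then $\cQ\ge c\kappa_1^2\cF$, and \eqref{a2} gives the first part of \eqref{a3}. Otherwise $\lambda_j\ge\kappa_1/2$ for $j\ge2$, so
\[
\cF\ge c\kappa_1^{n-1}/\psi\ge c\kappa_1^2\psi^{-\frac1{n-1}},\qquad F_1\kappa_1^2\le C\kappa_1\le C\cF .
\]
The second part of \eqref{a3} follows from the first and from \eqref{a1}.

In all cases we have $\cQ\le C\cF(1+\kappa'^2)$. Since $0<\kappa_2+\dots+\kappa_n=\lambda_1\le f$, we also have $\kappa'\le C+C\max_{j\ne1,r}|\kappa_j|$. Now \eqref{a4} follows from \eqref{basic}.
\end{proof}

Let $\ell_X$ and $\ell_\nu$ be the gradients of $\ell$ in its two arguments. Both are $O(1/f)$, and $\ell_\nu$ is tangent to $M$. Define
\[
L=F^{ij}\nabla_{ij},\qquad \cL=L+\nabla_{\ell_\nu}.
\]
The formulas $\nabla_{ij}X=h_{ij}\nu$ and $\nabla_i\nu=-h_{ij}e_j$ and the Codazzi equation give
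\begin{equation}\label{lin}
\begin{gathered}
F^{ij}\nabla h_{ij}=\nabla\ell=\ell_X^\top-h\ell_\nu,\qquad LX=n\nu,\\
L\nu=-\nabla\ell-\cQ\nu,\qquad \cL\nu=-\ell_X^\top-\cQ\nu .
\end{gathered}
\end{equation}
Hence, if $\Phi(X,\nu)$ and the vector field $V(X)$ have bounded derivatives up to order two,
\begin{equation}\label{LPhi}
|\cL\Phi|\le C\cG,\qquad \cL\ip V\nu=-\cQ\ip V\nu+O(\cF+\sqrt{\cF\cQ}).
\end{equation}
If $\Phi$ depends only on $X$, then $|\cL\Phi|\le C\cF$.

\begin{lemma}\label{comp}
Assume \eqref{Lip}. Let $u_1,u_2\in C^{1,1}_{\rm loc}(\Omega)\cap C(\ol\Omega)$ be an admissible subsolution and an admissible supersolution of the equation in \eqref{DP}. If $u_1\le u_2$ on $\partial\Omega$, then $u_1\le u_2$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose not, and work on a relatively compact open set containing all maximum points of $u_1-u_2$. Let $r=|x-x_*|^2/2$ with $x_*\notin\ol\Omega$, and put $\omega=e^{\Lambda r}$, $\tilde u=u_1+\sigma\omega$. If $g$ is the metric of $M_{u_1}$ and $p=g^{-1}Du_1$, the metric of $M_{\tilde u}$ is $|\xi+\sigma\omega_\xi p|_g^2+O(\sigma^2)|\xi|^2$. So the numbers $\sqrt{1+|D\tilde u|^2}\,\tilde\kappa_i$ are the eigenvalues, with respect to $g$, of a form
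\[
D^2u_1(\xi,\xi)+\sigma\big[D^2\omega(\xi,\xi)-2\omega_\xi D^2u_1(p,\xi)\big]+O(\sigma^2)|\xi|^2 .
\]
For $\Lambda$ large and then $\sigma$ small, this is at least $D^2u_1(\xi,\xi)+c\sigma\omega(\Lambda|\xi|^2+\Lambda^2r_\xi^2)$. As $(\det\eta)^{1/n}$ is superadditive,
\[
K_\eta^{1/n}[M_{\tilde u}]\ge f(\tilde X,\tilde\nu)+\sigma\omega(c\Lambda^{2-1/n}-C\Lambda)\ge f(\tilde X,\tilde\nu)+\sigma\quad\text{a.e.}
\]
For small $\sigma$, $\tilde u-u_2$ still has a positive interior maximum. By Bony's maximum principle \cite{Bo}, it is a limit of points where all the a.e.\ inequalities hold and $D^2(\tilde u-u_2)\le o(1)$. This contradicts $f_z\ge0$.
\end{proof}

\section{$C^1$ estimates}

Let $\ol u\in C^2(\ol\Omega)$ solve the minimal surface equation with boundary values $\varphi$. It is zero in Theorem \ref{T1}. In Theorem \ref{T2} it exists by the Jenkins--Serrin theorem \cite[Theorem 14.14]{GT}. Since $H>0$, we have $\ul u\le u\le\ol u$. This bounds $|u|$ in $\Omega$ and $|Du|$ on $\partial\Omega$. The next estimate is essentially Theorem 3.1 of \cite{JS}.

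\begin{lemma}\label{grad}
We have $|Du|\le C$ in $\ol\Omega$.
\end{lemma}

\begin{proof}
Let $v=\ip\nu{\epsilon_{n+1}}$, where $\epsilon_{n+1}$ is the vertical unit vector. By \eqref{lin} and $\psi_z\ge0$, $\cL v\le Cv/f$. At an interior maximum of $Bu-\log v$ we have $h\nabla u=-Bv\nabla u$. So $\nabla u\perp e_1$, and
\[
0\ge\cL(Bu-\log v)\ge B^2F[\nabla u]-C(1+B)/f\ge\big(cB^2(1-v^2)-C(1+B)\big)\cF .
\]
For large $B$ this forces $v^2\ge1/2$ at that point.
\end{proof}

Next we build barriers near $\Sigma$. Let $\II$ be the second fundamental form of $\Sigma$ in $\mathbb R^{n+1}$, let $\vec H=\tr\II$, and let $N$ be the inner unit conormal of $M$. On $\Sigma$,
\begin{equation}\label{m}
h|_{T\Sigma}=\ip\II\nu,\qquad m:=\eta(N,N)=\ip{\vec H}\nu>0 .
\end{equation}
The same identity for $\ul u$ gives $\ip{\vec H}{\ul\nu}\ge c$.

Extend $\varphi$, and choose a defining function $d>0$ of $\Omega$ with $|Dd|=1$ on $\partial\Omega$, both in $C^{2,1}(\ol\Omega)\cap C^\infty(\Omega)$. Fix a small $t>0$ and a smooth $\chi$ with $t\le D(\ul u-\varphi)\cdot Dd-\chi\le2t$ on $\partial\Omega$. Put $s=x_{n+1}-\varphi-\chi d$. On $\Sigma$, $Ds$ is within $2t$ of $(-D\ul u,1)$. Since $u\ge\ul u$,
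\begin{equation}\label{s}
\ip{\vec H}{Ds}\ge c,\ \ \nabla_Ns\ge c\ \text{ on }\Sigma,\qquad cd\le s\le Cd\ \text{ on $M$ near }\Sigma .
\end{equation}
Let $\Pi_0(X)$ be the orthogonal projection onto $\{Ds,Dd\}^\perp$. On $\Sigma$ this space is $T\Sigma$.

\begin{lemma}\label{bar}
There are functions $\rho(X)$, $\zeta(X,\nu)$ and a collar $U=\{\rho\le r_0\}$ of $\Sigma$ in $M$, with $r_0\ge c$, on which the following hold.
\begin{enumerate}
\item[(i)] $cd\le\rho\le Cd$, $c\le|\nabla\rho|\le C$, $L\rho\le-c\cF$ and $\cL\rho\le-c\cF$.
\item[(ii)] $\rho/2\le\zeta\le\rho$, $\cL\zeta\le-c\cG$ and $F[\nabla\zeta-\nabla\rho]\le C\rho^2\cG$.
\item[(iii)] If $\Phi(X,\nu)$ is as in \eqref{LPhi} and $\Phi\ge0$ on $\Sigma$, then $\Phi\ge-C\rho$.
\item[(iv)] $|\Pi_0\nu|\le C\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Sigma$ we have $\tr_{T\Sigma}D^2s=-\ip{\vec H}{Ds}\le-c$. Thus, near $\Sigma$, the projection $\Pi$ onto any $(n-1)$-plane satisfies
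\[
\tr_\Pi D^2s\le-c+C(|\Pi Ds|^2+|\Pi Dd|^2).
\]
Apply this to the planes $e_j^\perp\subset TM$ and sum with weights $\lambda_j^{-1}$. For $\rho=s-\Lambda(s^2+d^2)$ we find, in a thin collar, that $L\rho$ and $\cL\rho$ are at most
\[
-c\cF-(2\Lambda-C)(F[\nabla s]+F[\nabla d])+C(1+1/f)+C\Lambda d\,\cF .
\]
Since $F[\nabla d]\ge cF_1$, \eqref{a1} gives (i) for large $\Lambda$, apart from the lower bound on $|\nabla\rho|$.

As in Ivochkina's work \cite{Iv}, we use the square of the tangential gradient. Let $q=\Pi_0\nu/v$, which vanishes on $\Sigma$. Then
\[
\nabla_iq=-\kappa_iv^{-1}Je_i+O(1),\qquad Je=\Pi_0\big(e-v^{-1}\ip e{\epsilon_{n+1}}\nu\big).
\]
The map in parentheses is an isomorphism of $TM$ onto the horizontal hyperplane, and $\Pi_0$ maps that hyperplane onto the range of $\Pi_0$. So $J$ has $n-1$ singular values bounded below, and $|Je_i|\ge c$ for all but at most one $i$. By \eqref{a4}, $\sum F_i|\nabla_iq|^2\ge c\cQ-C\cF$. By \eqref{LPhi},
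\[
\cL q=-2v^{-1}F(\nabla v,\nabla q)+O(\cF+\sqrt{\cF\cQ}).
\]
Therefore $\cL|q|^2\ge c\cQ-C\cF-CF[\nabla|q|^2]$. For large $B$, the function $y=e^{B|q|^2}-1$ then satisfies $\cL y\ge c\cQ-C\cF$.

For large $A$ we have $\cL(A\rho-y)\le-c\cG$, and the maximum principle gives $y\le A\rho$. Put $\zeta=\rho-y/(2A)$. The first two claims of (ii) follow. Comparison with a multiple of $\zeta$ gives (iii), and hence (iv) and the rest of (ii). Finally, (iii) applied to $\ip{\nabla s}{\nabla d}-c$ gives $|\nabla\rho|\ge c$ in a thinner collar.
\end{proof}

\section{Global estimates for second order derivatives}

For $0\le t\le r_0/2$ let $M_t=M\setminus\{X\in U:\rho<t\}$, so that $M_0=M$.

\begin{theorem}\label{glob}
There is a constant $C_1$, independent of $t$, such that
\[
\max_{M_t}\kappa_1\le C_1\big(1+\max_{\partial M_t}\kappa_1\big).
\]
\end{theorem}

\begin{proof}
Let $R=\max_{M_t}\kappa_1$ be large. Below, $o(1)$ refers to $R\to\infty$.

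\emph{Step 1. The test function.} Put $\varrho=\min\{\rho-t,R^{-3/2}\}$ in $U\cap M_t$, and $\varrho=R^{-3/2}$ elsewhere. Choose $a,\epsilon_1>0$ with $W:=v-a-\epsilon_1|X|^2\ge a$. Fix a smooth function $\omega$ on $(0,2]$ with $\omega(s)=-s^{1/3}$ for $s\le1$ and $\omega(2)=1$. For $0\le\delta\le2\sigma\varrho$ define
\[
\cW(X,\delta)=W+\varrho^{1/3}\Big[1+\epsilon_0\,\omega\Big(\frac\delta{\sigma\varrho}\Big)\Big].
\]
We fix $\epsilon_0$ so small that the last term is increasing in $\varrho$, with second $\varrho$-derivative at most $-c\varrho^{-5/3}$. The constant $\sigma\ll\epsilon_0$ is fixed afterwards.

Let $K_*=\max_{M_t}\kappa_1/\cW(\cdot,0)$, which is comparable to $R$. If this maximum is attained on $\partial M_t$, we are done. Suppose it is attained in the interior.

For $X,Y\in M_t$ put $P=Y-X$, $\delta=|P|$ and $k(X,Y)=2\ip P{\nu(X)}/\delta^2$. Let $0<\delta\le2\sigma\varrho(X)$. The curve from $X$ to $Y$ lying over a segment stays in $M_t$, and $\varrho$ is comparable to $\varrho(X)$ along it. Taylor's formula and $R\le\varrho^{-2/3}$ give
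\[
k(X,Y)\le K_*\big(\cW(X,0)+C\delta\varrho^{-2/3}\big),
\]
with $C$ independent of $\sigma$. So $k/\cW<K_*$ when $\delta=2\sigma\varrho$, and $\limsup k/\cW\le K_*$ uniformly as $\delta\to0$. On the other hand, let $X$ be the interior maximum point and let $Y$ approach it in the direction $e_1$. Then $k=\kappa_1+O(\delta)$, while $\cW$ drops by a multiple of $\delta^{1/3}$. Hence $K_0=\sup k/\cW$ exceeds $K_*$. It is comparable to $R$, and it is attained at an interior pair $(X,Y)$ with $0<\delta<2\sigma\varrho(X)$. In particular $R\delta=o(1)$.

Since $\cW$ increases with $\varrho$, near this pair we may replace $\varrho$ by whichever of $\rho-t$ and $R^{-3/2}$ equals it at $X$. Let $\tau=\delta^2/2$, and regard $\cK=K_0\cW$ as a function of $(X,\tau)$. Then
\[
Z=\ip P{\nu(X)}-\tau\cK
\]
has a local maximum, equal to zero, at $(X,Y)$. From now on $\nabla$ and $L$ act on $X$ at fixed $\tau$, and unmarked quantities are evaluated at $X$. Put
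\[
p=\partial_\tau(\tau\cK),\qquad \cG^*=\cG+\varrho^{-5/3}F[\nabla\varrho].
\]
Directly from the definitions,
\begin{equation}\label{Kb}
\begin{gathered}
cR\le p\le CR,\qquad |\delta^2p_\tau|\le CR,\qquad |\nabla\cK|\le CR\varrho^{-2/3},\\
F[\nabla\cK]+F[\nabla p]\le CR^2\cG^* .
\end{gathered}
\end{equation}

\emph{Step 2. The two variations.} Let $e=P^\top/|P^\top|=\sum c_ie_i$, and note that $|P^\top|=(1+o(1))\delta$. The first variations in $Y$ and $X$ give
\begin{equation}\label{first}
\nu-pP=\mu\,\nu(Y),\qquad (p-\kappa_i)c_i|P^\top|=\tau\nabla_i\cK ,
\end{equation}
where $\mu=1+O(R^2\delta^2)$. Thus
\begin{equation}\label{eps}
|(p-\kappa_i)c_i|\le\delta|\nabla_i\cK|\le\varepsilon:=CR\delta\varrho^{-2/3}=o(R).
\end{equation}
It follows that $\kappa_1\ge cR$, and \eqref{a3} gives $R^2/f\le C\cG$. By \eqref{lin},
\[
LW+\cQ W\le-a\cQ-2\epsilon_1\cF+CR/f .
\]
Since $L\varrho\le0$, we obtain
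\begin{equation}\label{super}
L\cK+\cQ\cK\le-cR\,\cG^* .
\end{equation}

By \eqref{first}, $\nu(Y)=\cos\vartheta\,\nu-\sin\vartheta\,e$ with $\mu\sin\vartheta=p|P^\top|$. Let $\tilde e=\cos\vartheta\,e+\sin\vartheta\,\nu$. Then $\ip P{\tilde e}=|P^\top|/\mu$. There are two isometries $T_XM\to T_YM$ which fix $e^\perp$ and send $e$ to $\pm\tilde e$. Let $\tilde e_i$ be the image of $e_i$ under one of them. Move $X$ and $Y$ along geodesics with velocities $e_i$ and $\tilde e_i$. Then
\[
\dot P_i=c_i(\pm\tilde e-e),\qquad \dot\tau_i=c_i|P^\top|(\pm\mu^{-1}-1),\qquad \ip{\dot P_i}{e_i}=-\tfrac12|\dot P_i|^2 .
\]
Also $\ddot P_i=h_Y(\tilde e_i,\tilde e_i)\nu(Y)-\kappa_i\nu$ and $\ddot\nu=-\nabla h_{ii}-\kappa_i^2\nu$. Summing the second variations of $Z$ with weights $F_i$ gives
\[
0\ge\mu\sum F_ih_Y(\tilde e_i,\tilde e_i)-n(1-p\tau\cK)-\ip{\nabla\ell}P-\tau(L\cK+\cQ\cK)-\cE,
\]
where
\[
\cE=\sum F_i\big[(p-\kappa_i)|\dot P_i|^2+p_\tau\dot\tau_i^2+2\dot\tau_i\nabla_ip\big].
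\]
By the arithmetic-geometric mean inequality and Hadamard's inequality,
\[
\sum F_ih_Y(\tilde e_i,\tilde e_i)=\sum\lambda_j^{-1}\eta_Y(\tilde e_j,\tilde e_j)\ge nf(Y,\nu(Y))/f\ge n-CR\delta/f .
\]
Together with \eqref{super} and $|\nabla\ell|\le CR/f$, this yields
\begin{equation}\label{key}
cR\delta^2\cG^*\le CR\delta/f+\cE .
\end{equation}

\emph{Step 3. The choice of isometry.}

\textbf{Case 1:} $\delta<\sigma\varrho$. Take the lower sign. Here $\cK=K_0(W+\varrho^{1/3}-\epsilon_0(\delta/\sigma)^{1/3})$, so $\nabla p=\nabla\cK$ and $\delta^2p_\tau=-\frac7{18}K_0\epsilon_0(\delta/\sigma)^{1/3}$. Eliminating $\nabla\cK$ by \eqref{first},
\[
\cE=-(4+o(1))\sum F_i(p-\kappa_i)c_i^2+(4+o(1))\delta^2p_\tau F[e].
\]
Choose $j$ with $c_j^2\ge1/n$. For $i\ge j$, \eqref{eps} gives $p-\kappa_i\ge p-\kappa_j\ge-\sqrt n\,\varepsilon$. For $i<j$ we have $F_i\le F_j\le nF[e]$ and $|p-\kappa_i|c_i^2\le\varepsilon$. So the sum is at least $-C\varepsilon F[e]$. Moreover $\varepsilon\le CR\sigma(\delta/\sigma)^{1/3}$, with $C$ independent of $\sigma$. For $\sigma\ll\epsilon_0$ we conclude that $\cE\le-cR\delta^{1/3}F_1$. Hence
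\begin{equation}\label{contra}
\delta^2\cF+\delta^{1/3}F_1\le C\delta/f .
\end{equation}
By \eqref{a1}, the left side is at least $\delta^{(n+5)/(3n)}/f\ge\delta^{8/9}/f$, because $n\ge3$. This is impossible, since $\delta=o(1)$.

\textbf{Case 2:} $\delta\ge\sigma\varrho$. Take the upper sign. Then $|\dot P_i|\le CR\delta|c_i|$ and $|\dot\tau_i|\le CR^2\delta^3|c_i|$. By \eqref{Kb} and \eqref{eps}, $R^2F[e]\le C(\cQ+\delta^2F[\nabla\cK])\le C\cG^*$. Therefore
\[
|\cE|\le CR^2\delta^3\sum F_i|c_i|\big(|\nabla_i\cK|+|\nabla_ip|\big)+CR^5\delta^4F[e]=o(1)R\delta^2\cG^* .
\]
So \eqref{key} gives $\delta^2\cG^*\le C\delta/f$. If $\varrho=\rho-t$, then $F[\nabla\varrho]\ge cF_1$, and we obtain \eqref{contra} again. If $\varrho=R^{-3/2}$, then $\delta\cG\ge c\delta R^2/f\ge cR^{1/2}/f$. Both are impossible for large $R$.
\end{proof}

\section{Boundary estimates for second order derivatives}

\begin{theorem}\label{bdry}
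We have $|h|\le C$ on $M$ in each of the following situations, where $C$ may also depend on $c_0$ or $C_0$.
\begin{enumerate}
\item[(0)] $m\ge c_0>0$ on $\Sigma$.
\item[(a)] $\Sigma\in C^{3,1}$ and $\psi\ge c_0>0$ on $\Sigma\times\mathbb S^n$.
\item[(b)] $\Sigma\in C^{3,1}$, $u\in C^3(\ol\Omega)$, and $|D^2\ell|\le C_0\psi^{-1/(n-1)}$ in a fixed neighbourhood of $\Sigma\times\mathbb S^n$.
\end{enumerate}
\end{theorem}

By Theorem \ref{glob} it is enough to bound $H$ on $\Sigma$. Let $T_\alpha$, $\alpha<n$, be an orthonormal frame of $\Sigma$. From \eqref{m} and Lemma \ref{bar}(iv),
\begin{equation}\label{mixed}
|h_{\alpha\beta}|+|h_{\alpha N}|\le C\quad\text{on }\Sigma .
\end{equation}
The tangential block of $\eta$ is thus $\eta'=HI+O(1)$. Where $H$ is large,
\[
\psi=\det\eta'\cdot\big(m-(\eta'^{-1})^{\alpha\beta}h_{\alpha N}h_{\beta N}\big),\qquad\text{so}\qquad m\le C/H .
\]
This settles (0). Since $Ds$ lies in the span of $N$ and $\nu$, \eqref{s} shows that
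\begin{equation}\label{HN}
\ip{\vec H}N\ge c\quad\text{wherever $m$ is small.}
\end{equation}

For (a) we use Trudinger's device \cite{Tr}. Let $m$ attain a small minimum at $X_0$. Take an affine field $V$ with $V=\vec H+O(|X-X_0|^2)$ on $\Sigma$. Apply Lemma \ref{bar}(iii) to $\ip V\nu-m(X_0)+C|X-X_0|^2$ and differentiate along $N$ at $X_0$. This gives $h(N,\vec H^\top)\le C$, so $H(X_0)\le C$ by \eqref{mixed} and \eqref{HN}. Then $c_0\le\psi\le Cm(X_0)$, and (0) applies.

In the rest of this section we assume (b), shrink $U$ accordingly, and put $R=\max_M\kappa_1$.

\begin{lemma}\label{Simons}
Suppose that at an interior point of $U$ a tangent field $\xi$ satisfies $|\xi|\le2$, $\nabla_j\xi=re_j+Ae_j$ with $A$ skew-symmetric, and $\cL\xi=0$. Then at that point
\[
\cL\big(h(\xi,\xi)\big)\ge-\cQ h(\xi,\xi)-C(1+|r|+|A|^2)\cG-C\psi^{-\frac1{n-1}} .
\]
In particular, $\cL H\ge-\cQ H-C\cG-C\psi^{-1/(n-1)}$.
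\end{lemma}

\begin{proof}
Let $E=\nabla_\xi h$. Differentiate the equation twice and commute derivatives by the Gauss and Codazzi equations. This gives
\[
(Lh)(\xi,\xi)\ge\nabla^2\ell(\xi,\xi)+\sum_{i\ne l}\frac{E_{il}^2}{\lambda_i\lambda_l}-\cQ h(\xi,\xi)+n|h\xi|^2 .
\]
By (b) and \eqref{a3},
\[
\nabla^2\ell(\xi,\xi)\ge-(\nabla_{\ell_\nu}h)(\xi,\xi)-C\cG-C\psi^{-\frac1{n-1}} .
\]
The derivatives of $\xi$ contribute
\[
4r\nabla_\xi\ell+2nr^2+2\sum_{i,l}(F_i-F_l)E_{il}A_{li}+2\sum_{i,l}F_i\kappa_lA_{li}^2 .
\]
Here $|\nabla\ell|\le C\cG$ by \eqref{a3}, and $F_i-F_l=(\kappa_l-\kappa_i)/(\lambda_i\lambda_l)$. Completing the square in $E_{il}$ bounds the three sums from below by $2\sum F_i\kappa_iA_{li}^2\ge-C|A|^2\cG$.
\end{proof}

The value and first derivatives of a field at a point can be prescribed freely, and the field can then be chosen with $\cL\xi=0$ there. The next lemma is the weak interior estimate. Its barrier is modelled on those of Krylov \cite{Kr}.

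\begin{lemma}\label{weak}
For a suitably small $r_0$ there is a constant $C$ with the following property. For each $\epsilon'>0$, if $R$ is large depending on $\epsilon'$, then
\[
h\le R\,(\epsilon'g+C\,d\rho\otimes d\rho)\quad\text{in }U .
\]
In particular $\kappa'\le C\epsilon'R$ in $U$.
\end{lemma}

\begin{proof}
Let $K\ge2/r_0$ be large, $\beta=K^{-2}$, $\gamma=K^{-3}$ and $0<\sigma<1/K$. Put $\tilde\rho=\rho+\sigma$, $\tilde\zeta=\zeta+\sigma$ and
\[
\cA=K\tilde\zeta^{1-\gamma}g+\tilde\rho^{-\gamma}d\rho\otimes d\rho .
\]
Let $b$ be the least number with $h\le b\cA$ in $U$. Equality holds at some point, on a unit vector $\xi$. We claim that, once $K$ is fixed,
\begin{equation}\label{b}
b\le C(\sigma^{-1}+\sigma^\gamma R).
\end{equation}
The lemma follows by taking $\sigma$ small and $R\ge\sigma^{-2}$.

On $\Sigma$ we have $h\le Cg+R\,N\otimes N$ by \eqref{mixed}. This gives \eqref{b} if the point lies on $\Sigma$. Suppose it lies on $\{\rho=r_0\}$. On $\{\rho=1/K\}$ we have $\cA\le Cg$, with $C$ independent of $K$. So Theorem \ref{glob} with $t=1/K$ gives $bKr_0/2\le C_1(1+Cb)$, and $b\le C$ for large $K$.

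Suppose finally that the point is interior and $b\sigma\ge1$. Put $\pi=\ip{\nabla\rho}\xi$. Extend $\xi$ so that at the point $\nabla_j\xi=re_j$, with $r=\beta\pi/\tilde\rho$, and $\cL\xi=0$. The relation $h\xi=b\cA\xi$ gives
\[
\mathcal P:=\frac{\pi^2}{\tilde\rho^2}F[\nabla\rho]\le\frac{2\cQ}{(b\sigma)^2}+2K^2\cF\le2K^2\cG .
\]
By Lemma \ref{bar}(ii), $|rF(\nabla\zeta,\xi)|\le\beta\sqrt{\mathcal P\cF}+C\beta\cG\le C\beta K\cG$. Hence
\[
\tilde\rho^\gamma\cL\big(\tilde\zeta^{1-\gamma}|\xi|^2\big)\le(-c+C\beta K)\cG+2\beta^2\frac{\pi^2}{\tilde\rho}\cF .
\]
Next, $F[\nabla\pi]\le C\cG+2\beta^2\mathcal P$. Also $\cL\pi=2rL\rho+O(\cG)$, by \eqref{LPhi} applied to $\nabla\rho=D\rho-\ip{D\rho}\nu\nu$. Therefore
\begin{align*}
\tilde\rho^\gamma\cL(\tilde\rho^{-\gamma}\pi^2)
&=2F[\nabla\pi]+2\pi\cL\pi-\frac{4\gamma\pi}{\tilde\rho}F(\nabla\rho,\nabla\pi)+\gamma(\gamma+1)\mathcal P-\frac{\gamma\pi^2}{\tilde\rho}\cL\rho\\
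&\le C\cG+C\beta\mathcal P-(c\beta-C\gamma)\frac{\pi^2}{\tilde\rho}\cF .
\end{align*}
The constants here are independent of $K$ and persist when $r_0$ decreases. For large $K$ we have $2K\beta^2+C\gamma<c\beta$. Since $\tilde\rho^\gamma\cA(\xi,\xi)\le Kr_0+C$,
\[
\tilde\rho^\gamma(\cL+\cQ)\big(\cA(\xi,\xi)\big)\le(-cK+Kr_0+C)\cG\le-\cG ,
\]
provided we choose first $r_0$ small and then $K$ large.

At the point, $\kappa_1\ge b\sigma\ge1$. Lemma \ref{Simons} and \eqref{a3} now give
\[
0\ge\cL\big(h(\xi,\xi)-b\cA(\xi,\xi)\big)\ge(b-C/\sigma)\cG .
\]
This proves \eqref{b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry}(b)]
Place the origin at a point where $H|_\Sigma$ attains its maximum $H_0$. Suppose $R$ is large. By Theorem \ref{glob}, $H_0$ is comparable to $R$.

\emph{Step 1. The differentiated equation at the origin.} Let $S=\eta^{-1}$, so that $F=(\tr S)I-S$. By \eqref{mixed} and block inversion,
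\[
S^{NN}\ge cR^{n-1}/\psi,\qquad S^{\alpha N}=O(R^{-1})S^{NN},\qquad S^{\alpha\beta}=O(R^{-2})S^{NN}.
\]
Choose the $T_\alpha$ so that $S^{\alpha\beta}=\mu_\alpha S^{NN}\delta_{\alpha\beta}$. Put $p_\alpha=1-\mu_\alpha$ and $\mu=\sum\mu_\alpha$. Then $0<\mu_\alpha<\mu\le CR^{-2}$.

Differentiating \eqref{m} along $\Sigma$ gives $\sum_\beta\nabla_\alpha h_{\beta\beta}=O(1)$. Since $\nabla_\alpha H=0$, it follows that $\nabla_Nh_{\alpha N}=\nabla_\alpha h_{NN}=O(1)$. Dividing $F^{ij}\nabla_Nh_{ij}=\nabla_N\ell$ by $S^{NN}$, we obtain
\begin{equation}\label{deq}
\sum p_\alpha\nabla_Nh_{\alpha\alpha}+\mu\nabla_NH=O(1).
\end{equation}

\emph{Step 2. The test function.} Let $B_\alpha$ be the skew-symmetric map of $\mathbb R^{n+1}$ which sends $T_\beta$ to $\II(T_\alpha,T_\beta)$ and sends the normal space of $\Sigma$ at $0$ into $T_0\Sigma$. Consider the Killing fields $Z_\alpha=T_\alpha+B_\alpha X$. Write $\Sigma$ locally as a graph over $T_0\Sigma$. Its coordinate fields $\partial_\alpha$ satisfy $\partial_\alpha=Z_\alpha+O(|X|^2)$ and are orthonormal up to $O(|X|^2)$.

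Put $\theta=\rho+|X|^2$ and $\phi_\alpha=\ip{Z_\alpha}\nu$, and extend $N$ as $\nabla\rho/|\nabla\rho|$. By Lemma \ref{bar}(iv), $\phi_\alpha=O(\theta)$, and the $Z_\alpha^\top$ are within $O(\theta)$ of an orthonormal basis of $N^\perp$. Moreover
\begin{equation}\label{dZ}
\nabla_jZ_\alpha^\top=A_\alpha e_j+\phi_\alpha he_j,\qquad A_\alpha e:=(B_\alpha e)^\top,
\end{equation}
and $A_\alpha$ is skew-symmetric.

As $\Sigma\in C^{3,1}$, there is an affine field $V$ with $V=\sum p_\alpha\II(\partial_\alpha,\partial_\alpha)+O(|X|^2)$ on $\Sigma$. Then $V=\vec H+O(\mu+|X|^2)$ on $\Sigma$. By \eqref{m} and Lemma \ref{bar}(iii),
\begin{equation}\label{V}
\ip V\nu\ge-C(\mu+\theta)\quad\text{in }U .
\end{equation}

We work in $U'=U\cap\{\theta\le\theta_0\}$. Let
\[
\Phi=\zeta-\rho^{4/3}+c_1|X|^2,\qquad \cG^\sharp=\cG+\rho^{-2/3}F[\nabla\rho],\qquad \varpi=\theta^{3/2}/R .
\]
For small $c_1$ and $\theta_0$ we have $\Phi\ge c\theta$, $\cL\Phi\le-c\cG^\sharp$ and $\varpi|h|\le1/2$. For tangent vectors $\xi_1,\dots,\xi_{n-1}$ define
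\[
\Xi=\sum p_\alpha\Big(h(\xi_\alpha,\xi_\alpha)-\frac{|\xi_\alpha-Z_\alpha^\top|^2}\varpi\Big)+\mu(H-H_0)-\ip V\nu-\epsilon R\Phi .
\]
The parameters are chosen in this order: $\epsilon$ small, $\theta_0$ small, $\epsilon'\ll\epsilon\theta_0$ in Lemma \ref{weak}, and $R$ large.

Let $\Xi_0(X)$ be the value of $\Xi$ at $\xi_\alpha=Z_\alpha^\top$, and let $\hat\Xi(X)$ be its maximum over the $\xi_\alpha$. The maximizers satisfy
\[
\xi_\alpha-Z_\alpha^\top=\varpi h\xi_\alpha=O(\theta^{3/2}).
\]
So $0\le\hat\Xi-\Xi_0\le CR\theta^{3/2}$, and $\hat\Xi$ extends continuously by $\hat\Xi(0)=\Xi_0(0)=0$. By Lemma \ref{weak}, the maximizers also satisfy
\begin{equation}\label{small}
h(\xi_\alpha,\xi_\alpha)+\kappa'\le CR(\epsilon'+\theta^2).
\end{equation}

We claim that $\hat\Xi\le0$ in $U'$. On $\Sigma$, \eqref{m} and \eqref{mixed} give
\[
\hat\Xi\le C\theta+CR\theta^{3/2}-c\epsilon R\theta\le0 .
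\]
On $\{\theta=\theta_0\}$, \eqref{small} gives $\hat\Xi\le CR(\epsilon'+\theta_0^2)+C-c\epsilon R\theta_0<0$. It remains to exclude a positive interior maximum.

\emph{Step 3. The interior maximum.} At such a point, extend each maximizer so that $\nabla\xi_\alpha=A_\alpha$ and $\cL\xi_\alpha=0$ there. Drop the index $\alpha$ and put $y=\xi-Z^\top$. By \eqref{dZ}, $\nabla y=-\phi h$. Since $y/\varpi=h\xi$,
\[
\cL\frac{|y|^2}\varpi=\frac2\varpi\sum F_j\big|\phi he_j+(\nabla_j\varpi)h\xi\big|^2-|h\xi|^2\cL\varpi-2\ip{h\xi}{\cL Z^\top}.
\]
We have $\phi^2/\varpi\le CR\theta^{1/2}$, $|h\xi|\le CR$ and
\[
\varpi^{-1}F[\nabla\varpi]+|\cL\varpi|\le CR^{-1}\big(\theta^{1/2}\cF+\theta^{-1/2}F[\nabla\rho]\big)\le CR^{-1}\theta^{1/6}\cG^\sharp .
\]
So the first two terms are at most $CR\theta^{1/6}\cG^\sharp$. Differentiating \eqref{dZ} and using \eqref{lin},
\[
\cL Z^\top=n(B\nu)^\top+A\ell_\nu+\phi\,\ell_X^\top+\sum F_j\kappa_j\big(2\ip{Be_j}\nu-\kappa_j\ip Z{e_j}\big)e_j .
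\]
Now $\ip Z{e_j}=(1-\varpi\kappa_j)\ip\xi{e_j}$, and $\sum|\kappa_j|\ip\xi{e_j}^2\le h(\xi,\xi)+C\kappa'$. By \eqref{a3} and \eqref{small},
\[
|\ip{h\xi}{\cL Z^\top}|\le C\cG+CR(\epsilon'+\theta^2)\cQ .
\]
Combining these bounds with Lemma \ref{Simons}, \eqref{LPhi}, \eqref{small} and $\mu H\le C$, we get
\begin{equation}\label{last}
0\ge\cL\Xi\ge\big(c\epsilon R-CR(\epsilon'+\theta_0^{1/6})-C\big)\cG^\sharp-C\psi^{-\frac1{n-1}} .
\end{equation}
This is a contradiction once we show that $\psi^{-1/(n-1)}\le C\cG^\sharp$ at the point.

If $H\ge\rho^{2/3}$, this follows from the second bound in \eqref{a2}, since $F[\nabla\rho]\ge cF_1$. Let $H<\rho^{2/3}$. From $\Xi>0$ and \eqref{V},
\[
\eta(N,N)+C(\mu+\theta)\ge\sum p_\alpha h(\xi_\alpha,\xi_\alpha)\ge\mu(H_0-C)+(c\epsilon R-C)\theta .
\]
Thus $\eta(N,N)\ge\rho$. With $N_1=\ip N{e_1}$ we have $\eta(N,N)\le\lambda_1+\lambda_n(1-N_1^2)$, so
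\[
\frac{\rho}{\lambda_1\lambda_n}\le\frac1{\lambda_n}+\frac{1-N_1^2}{\lambda_1}\le2F[N].
\]
Hence $\rho^{-2/3}F[\nabla\rho]\ge c\rho^{1/3}\cF/H\ge c\cF H^{-1/2}$. As $n\ge3$, the first bound in \eqref{a2} gives the required inequality. The claim is proved.

\emph{Step 4. Conclusion.} We have $\Xi_0\le0=\Xi_0(0)$, so $\nabla_N\Xi_0(0)\le0$. At the origin, $\nabla_NZ_\alpha^\top$ and $hT_\alpha$ are bounded, and $\nabla\Phi=\nabla\rho$. Therefore
\[
\sum p_\alpha\nabla_Nh_{\alpha\alpha}+\mu\nabla_NH+h(N,V^\top)\le C+C\epsilon R .
\]
By \eqref{mixed} and \eqref{HN}, $h(N,V^\top)\ge cR-C$. With \eqref{deq} this gives $cR\le C+C\epsilon R$, where $c,C$ do not depend on $\epsilon$. Fixing $\epsilon$ small, we obtain $R\le C$.
\end{proof}

\section{Proofs of the main theorems and examples}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Uniqueness is Lemma \ref{comp}. For existence we first regularize the data.

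Let $\tilde\psi=\psi^{1/(n-1)}$, and fix $c_*>0$ with $K_\eta[M_{\ul u}]^{1/(n-1)}\ge2c_*$. Let $\tilde\psi^\delta$ be a mollification of $\tilde\psi$ by translations in $X$ and rotations in $\nu$. Put
\[
\psi_\epsilon^{1/(n-1)}=(1-\epsilon)\tilde\psi^\delta+\epsilon c_* .
\]
If $\delta$ is small depending on $\epsilon$, then $\ul u$ is a strict subsolution for $\psi_\epsilon$. The inequality $|D\tilde\psi|\le C\tilde\psi^{1/n}$ survives mollification by Jensen's inequality. So the $\psi_\epsilon$ satisfy \eqref{Lip} uniformly. Under hypothesis (a) or (b) of Theorem \ref{T2}, they satisfy uniformly the corresponding condition on $\psi$ in Theorem \ref{bdry}. For (b) we use that $|D\chi|^2\le C\chi$ locally for a nonnegative $C^{1,1}$ function $\chi$.

We also regularize $\ul u$. In boundary charts with $d$ as last coordinate, mollify $\ul u-\varphi$ tangentially; this keeps its zero boundary values. Then mollify in all variables, with an inward shift and on a much smaller scale, and subtract the boundary trace, which is small in $C^2$. Patch these functions and an interior mollification by a partition of unity. The result $\ul u_\epsilon\in C^{2,1}(\ol\Omega)\cap C^\infty(\Omega)$ equals $\varphi$ on $\partial\Omega$ and is close to $\ul u$ in $C^1$. Up to a small error, its Hessian is an average of nearby values of $D^2\ul u$. By concavity it is a subsolution for $\psi_\epsilon$, with uniform constants.

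Now apply the continuity method to the right-hand sides
\[
\big((1-t)K_\eta[M_{\ul u_\epsilon}]^{1/n}+t\psi_\epsilon^{1/n}\big)^n,\qquad 0\le t\le1 .
\]
They are positive and nondecreasing in $z$, which gives openness. In Theorem \ref{T2}, the $C^2$ bound along the path comes from Theorem \ref{bdry}(a).

In Theorem \ref{T1} we use Theorem \ref{bdry}(0). Here $u\le0$, and $m=H_{\partial\Omega}|Du|\,v$ on $\Sigma$. The same formula for $\ul u_\epsilon$ shows that $H_{\partial\Omega}\ge c$. Also $g^{ij}u_{ij}\ge0$, where the coefficients are uniformly elliptic, and $|Du|\le C$. Hopf's barrier argument therefore gives
\begin{equation}\label{hopf}
m\ge c(c_2)>0\ \text{ on }\Sigma\qquad\text{whenever }\min u\le-c_2<0 .
\end{equation}
Along the path $H\ge cf$ has a positive lower bound, so \eqref{hopf} applies.

With the $C^2$ bound, the equation is uniformly elliptic and concave, with Lipschitz dependence on $x$. The Evans--Krylov estimate up to the boundary, in Safonov's form \cite{Sa}, gives a $C^{2,\alpha}(\ol\Omega)$ bound. We obtain a solution $u_\epsilon$ for $\psi_\epsilon$. In Theorem \ref{T2}, $u_\epsilon\in C^3(\ol\Omega)$ by Schauder theory.

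In Theorem \ref{T2}, Theorem \ref{bdry} bounds $u_\epsilon$ in $C^2(\ol\Omega)$ uniformly in $\epsilon$. In Theorem \ref{T1} the same holds by \eqref{hopf}, unless a subsequence tends to zero uniformly. In that case, touching $u_\epsilon$ from above by flat paraboloids shows that $\psi(x,0,\epsilon_{n+1})\equiv0$ in $\Omega$, so $u=0$ is the solution. In all other cases a subsequence converges in $C^1$ to some $u\in C^{1,1}(\ol\Omega)$. The limit is a viscosity solution, and hence an admissible solution almost everywhere.
\end{proof}

For a radial function put $r=|x|$ and $y=u'/\sqrt{1+u'^2}$. Then
\[
K_\eta=(n-1)\frac yr\Big(y'+(n-2)\frac yr\Big)^{n-1}.
\]

\begin{remark}[The Lipschitz condition]\rm
Let $0<\beta<1$ and $\psi=c_\beta|\nu'|^{n\beta}$, where $\nu'$ is the horizontal part of $\nu$ and $c_\beta=(n-1)\big(\frac1{1-\beta}+n-2\big)^{n-1}$. Then $\psi^{1/n}\in C^{0,\beta}$, and $\psi^{2/(n\beta)}$ is smooth. On a small ball centred at the origin, a cap of the unit sphere is a subsolution with $\varphi=0$. But there are two admissible $C^{1,1}$ solutions, given by $y=0$ and $y=r^{1/(1-\beta)}$.
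\end{remark}

\begin{remark}[The boundary values]\rm
We use an example of the kind known for the Monge--Amp\`ere equation \cite{CNS}. On the unit ball, $u=(1+x_n)^{2-\epsilon}$ is admissible and solves $K_\eta=0$. Its boundary values lie in $C^{3,1-2\epsilon}$. A $C^2$ extension of them plus $A(|x|^2-1)$, with $A$ large, is a subsolution. Since $u\notin C^{1,1}(\ol\Omega)$, Lemma \ref{comp} shows that no $C^{1,1}(\ol\Omega)$ solution exists.
\end{remark}

\begin{remark}[Mean convexity]\rm
Let $\Omega=\{1<r<2\}$, $\psi=0$ and $\varphi=T(r-1)$ with $T>0$. The cone $T(r-1)$ is a subsolution. A $C^{1,1}(\ol\Omega)$ solution would be radial by uniqueness, and so $y=cr^{2-n}$ with $0\le c<1$. Then $T\le\int_1^2(r^{2n-4}-1)^{-1/2}dr<\infty$. Hence there is no solution for large $T$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALM} B. Andrews, M. Langford and J. McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013).

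\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris 265 (1967).

\bibitem{Br} S. Brendle, \emph{A sharp bound for the inscribed radius under mean curvature flow}, Invent. Math. 202 (2015).

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for the degenerate Monge--Amp\`ere equation}, Rev. Mat. Iberoam. 2 (1986).

\bibitem{CTX} X. Chen, Q. Tu and N. Xiang, \emph{Dirichlet problem for degenerate Hessian quotient type curvature equations}, arXiv:2405.03422.

\bibitem{CJ} J. Chu and H. Jiao, \emph{Curvature estimates for a class of Hessian type equations}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{Dong} W. Dong, \emph{The Dirichlet problem for prescribed curvature equations of $p$-convex hypersurfaces}, arXiv:2208.09794.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

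\bibitem{GTW} P. Guan, N. S. Trudinger and X.-J. Wang, \emph{On the Dirichlet problem for degenerate Monge--Amp\`ere equations}, Acta Math. 182 (1999).

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

\bibitem{Iv} N. M. Ivochkina, \emph{Solution of the Dirichlet problem for curvature equations of order $m$}, Math. USSR-Sb. 67 (1990).

\bibitem{ILT} N. M. Ivochkina, M. Lin and N. S. Trudinger, \emph{The Dirichlet problem for the prescribed curvature quotient equations with general boundary values}, in Geometric analysis and the calculus of variations, International Press, 1996.

\bibitem{ITW} N. M. Ivochkina, N. S. Trudinger and X.-J. Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations 29 (2004).

\bibitem{JS} H. Jiao and Z. Sun, \emph{The Dirichlet problem for a class of prescribed curvature equations}, arXiv:2202.05003.

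\bibitem{JW} H. Jiao and Z. Wang, \emph{The Dirichlet problem for degenerate curvature equations in Euclidean space}, J. Funct. Anal. 283 (2022).

\bibitem{Kr} N. V. Krylov, \emph{Smoothness of the payoff function for a controllable diffusion process in a domain}, Math. USSR-Izv. 34 (1990).

\bibitem{Lyu} Y. Lyu, \emph{On the Dirichlet problem for the degenerate $2$-Hessian equation}, arXiv:2610.06853.

\bibitem{Sa} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Math. USSR-Izv. 33 (1989).

\bibitem{Tr} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. 175 (1995).

\end{thebibliography}

\end{document}
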